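\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\Yb}{\overline{\mathcal{Y}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of $C^{1,1}$ regularity]
{A short proof of $C^{1,1}$ regularity for principal-agent problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McCann, Rankin, and Zhang that
optimal indirect utilities in the screening model of Figalli, Kim, and
McCann are locally $C^{1,1}$. The solution is compared with a raised
average of two of its own supports. The set on which this comparison
function exceeds the solution is automatically thin, and integration by
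parts then bounds the Lipschitz constant of the product selection. Under
the hypotheses of the original theorem the bound holds up to the boundary.
\end{abstract}
\maketitle

In a principal-agent problem a monopolist sets prices knowing only how her
customers' types are distributed. Rochet and Chon\'e \cite{RC} studied the
bilinear case as a variational problem over convex functions. Figalli, Kim,
and McCann \cite{FKM} identified the benefit functions $b$ for which the
corresponding problem over $b$-convex functions is a convex program.
McCann, Rankin, and Zhang \cite{MRZ} proved that its solution $u$ is locally
$C^{1,1}$, and observed that it need not be $C^2$. This article gives a
simpler proof of their theorem.

For bilinear $b$, continuous differentiability goes back to \cite{RC} and
Carlier and Lachand-Robert \cite{CLR}, and the interior $C^{1,1}$ estimate
to unpublished notes of Caffarelli and Lions \cite{CL}, which are presented
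in \cite{MRZ}. Chen \cite{Chen} obtained interior $C^1$ regularity for
general $b$. The proofs of the $C^{1,1}$ estimate known to us, including the
extension by Wang and Zhou \cite{WZ} to degenerate costs, all follow
Caffarelli and Lions. One maximizes the gap between $u$ and a support over a
small ball, passes a $b$-affine function $\ell$ through the graph at the
maximum point, and shows that the section $\{u<\ell\}$ lies in a slab. For
general $b$ this takes two changes of variables, a fourth order expansion of
$b$, and estimates on the angles of supporting hyperplanes. A dilation and
slicing argument then bounds the energy of the section from below.

We keep the competitor $\max\{u,\ell\}$ of these works, and their principle
that a thin section carries too much energy. The simplification has two
sources. First, we build $\ell$ from supports $\ell_0,\ell_1$ at two
arbitrary points, so that $\ell\le\frac12(\ell_0+\ell_1)+h$. The section then
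lies in $\{|\ell_1-\ell_0|<2h\}$, with nothing further to prove. Second, both
its volume and its energy are bounded by one integration by parts against
inward pointing vector fields. None of the steps just listed is needed. Nor
do we need prior $C^1$ regularity, an approximation of $u$, or a small radius.

Some ingredients are borrowed. A product lying between those of two supports
is used in \cite{MRZ}, and cutting off a corner of the graph with an
intermediate slope is the idea behind the $C^1$ results \cite{CLR,Chen}. Chen
also applies the divergence theorem to a radial field on a section. The
convexity properties in Lemma \ref{lem:background} are due to Kim and McCann
\cite{KM} and Figalli, Kim, and McCann \cite{FKM}; we reprove them in the
appendix.

Section \ref{sec:setting} states the results, and Section \ref{sec:simplest}
outlines the argument for bilinear $b$. After the background in Section
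\ref{sec:background}, the proof occupies Sections \ref{sec:main} and
\ref{sec:key}.

\section{Setting and statement of results}\label{sec:setting}

\subsection{Economic model}
Consumer types $x\in\X$ have distribution $\mu$. A product $y\in\Y$ is worth
$b(x,y)$ to type $x$, costs $c(y)$ to make, and is offered at price $v(y)$.
Type $x$ selects a product $Yu(x)$ attaining
\begin{equation}\label{eq:bconvex}
  u(x)=\sup_{y\in\Y}\,[b(x,y)-v(y)],
\end{equation}
and the monopolist earns $v-c$ on each sale. She must leave every consumer at
least the utility of a fixed outside option.

\subsection{Mathematical formulation}
Let $\X,\Y\subset\mathbf R^n$ be bounded domains and let $b$ be smooth on
$\Xb\times\Yb$, that is, the restriction of a smooth function. The hypotheses
of \cite{MRZ} are as follows, for all $x\in\Xb$ and $y\in\Yb$.

\smallskip\noindent\textbf{B1.} The maps $b_x(x,\cdot)$ on $\Yb$ and
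$b_y(\cdot,y)$ on $\Xb$ are diffeomorphisms onto their images. We write
$Y(x,\cdot)$ for the inverse of the first.

\noindent\textbf{B2.} The images $b_x(x,\Y)$ and $b_y(\X,y)$ are convex.

\noindent\textbf{B3.} For every $\xi\in\mathbf R^n$ the function
$p\mapsto b_{x^ix^j}(x,Y(x,p))\xi^i\xi^j$ has nonnegative Hessian.
\smallskip

A function $u:\X\to\mathbf R$ of the form \eqref{eq:bconvex} is
\emph{$b$-convex}. It extends to a Lipschitz function on $\Xb$. A function
$b(\cdot,y)+\text{const}$ with $y\in\Yb$ is \emph{$b$-affine}, and the maximum
of a $b$-convex and a $b$-affine function is $b$-convex. For $x\in\Xb$, let
$Yu(x)$ be the set of $y\in\Yb$ for which the \emph{support}
$u(x)+b(\cdot,y)-b(x,y)$ lies below $u$. This set is nonempty by compactness.
If $u$ is differentiable at $x\in\X$, it consists of the single point
determined by $Du(x)=b_x(x,Yu(x))$.

Exchanging the variables defines \emph{$b^*$-convexity} of $c$, namely
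$c(y)=\sup_{a\in\X}[b(a,y)-k(a)]$ for some function $k$, and sets
$Xc(y)\subset\Xb$. Such a $c$ is \emph{uniformly $b^*$-convex} if, for some
$\epsilon_0>0$,
\begin{equation}\label{eq:uniform}
  D^2c(y)-b_{yy}(Xc(y),y)\ge\epsilon_0I
\end{equation}
in the sense of distributions. Put $F(x,y):=c(y)-b(x,y)$.

\smallskip\noindent\textbf{Principal-agent problem.} Given $a_\emptyset$ and
$y_\emptyset$, minimize
\[
  L[u]:=\int_\X [F(x,Yu(x))+u(x)]\,d\mu(x)
\]
among $b$-convex functions $u\ge a_\emptyset+b(\cdot,y_\emptyset)$.

\begin{theorem}\label{thm:main}
Suppose B1--B3 hold, $c$ is uniformly $b^*$-convex, and $d\mu=f\,dx$ with
$f\in C^{0,1}(\X)$ and $f\ge\lambda>0$. If $u$ solves the principal-agent
problem, then $Yu$ is single valued and
\[
  |Yu(x_1)-Yu(x_0)|\le C|x_1-x_0|\qquad\text{for all }x_0,x_1\in\Xb.
\]
In particular $u\in C^{1,1}(\Xb)$.
\end{theorem}

Throughout, $C$ denotes positive constants depending only on $b$, $c$, $f$,
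$\X$ and $\Y$. The main theorem of \cite{MRZ} has the same hypotheses and the
conclusion $u\in C^{1,1}_{\rm loc}(\X)$. It is remarked there that what
matters about $c$ is the uniform convexity of $F(x,Y(x,p))$ in $p$. One more
paragraph gives that version too.

\begin{theorem}\label{thm:local}
In Theorem \ref{thm:main}, replace the hypothesis on $c$ by the following:
$c$ is Lipschitz and, for some $\epsilon>0$, the function
$p\mapsto F(x,Y(x,p))-\epsilon|p|^2$ is convex for every $x\in\Xb$. Then
$u\in C^{1,1}_{\rm loc}(\X)$.
\end{theorem}

\begin{remark}
The estimate up to the boundary uses $Xc(y)\subset\Xb$. For $b=x\cdot y$ and
$c=|y|^2/2$ this means $\Y\subset\X$, which fails in the model of Rochet and
Chon\'e. Boundary regularity for that model is a separate question, about
which we claim nothing; see \cite{CFZ} and \cite[Remark 1.9]{MRZ2}.
\end{remark}

\section{The simplest case; an outline}\label{sec:simplest}

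This section is not used later. Take $b=x\cdot y$, $f\equiv1$, $c=|y|^2/2$,
and convex sets $\Y\subset\X$. Let $\ell_0,\ell_1$ be support planes at
$x_0\ne x_1$ with slopes $y_0\ne y_1$, and put
\[
  r=|x_1-x_0|,\qquad h=r|y_1-y_0|,\qquad
  w=\big(\tfrac12(\ell_0+\ell_1)+h-u\big)_+.
\]
Then $w(x_0)\ge h/2$, and $S=\{w>0\}$ lies in the slab
$\{|\ell_1-\ell_0|<2h\}$ of width $4r$. With $y=\frac12(y_0+y_1)$, the
concavity of $w$ on $S$ and the inequality $L[u]\le L[u+w]$ give, respectively,
\[
  \frac h2|S|\le\int_S[w+(x_0-x)\cdot Dw],\qquad
  \frac12\int_S|Dw|^2\le\int_S[w+(y-x)\cdot Dw].
\]
The fields $x_0-x$ and $y-x$ point into $\X$, so the divergence theorem bounds
both right hand sides by $(n+1)\int w$. Hence $\int|Dw|\le Ch^{-1/2}\int w$.
The Poincar\'e inequality across the slab, $\int w\le Cr\int(w+|Dw|)$, now
gives $h\le Cr^2$, which says $|y_1-y_0|\le C|x_1-x_0|$.

\section{Background material: inward vector fields}\label{sec:background}

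By B1, B2 and compactness, the maps $b_x(x,\cdot)$ and $b_y(\cdot,y)$ are
bi-Lipschitz, uniformly in $x$ and $y$. Since $\Xb$ is diffeomorphic to a
convex body, $\X$ is a Lipschitz domain. Thus the divergence theorem and the
trace inequality
\begin{equation}\label{eq:trace}
  \int_{\partial\X}|w|\le C\int_\X(|w|+|Dw|)
\end{equation}
hold for Lipschitz functions \cite[\S4.3]{EG}. We write $\nu$ for the outer
normal; integrals with no measure indicated are with respect to volume or
surface area.

For $a\in\Xb$ and $y\in\Yb$, define a vector field $V_{a,y}$ on $\Xb$ by
\begin{equation}\label{eq:V}
  b_{x^iy^j}(x,y)\,V^i_{a,y}(x)=b_{y^j}(a,y)-b_{y^j}(x,y).
\end{equation}
It satisfies $\|V_{a,y}\|_{C^1}\le C$. The map $b_y(\cdot,y)$ takes $\X$ to a
convex set, and takes $V_{a,y}(x)$ to the vector joining the image of $x$ to
the image of $a$. Therefore $V_{a,y}\cdot\nu\le0$ almost everywhere on
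$\partial\X$, and every Lipschitz $w\ge0$ satisfies
\begin{equation}\label{eq:parts}
  \int_\X(w+V_{a,y}\cdot Dw)\,d\mu
  \le\int_\X w\,[f-\operatorname{div}(fV_{a,y})]\le C\int_\X w.
\end{equation}

Conditions B3 and \eqref{eq:uniform} enter only through two tangent line
inequalities, proved in Appendix \ref{sec:appendix}.

\begin{lemma}[Tangent line inequalities]\label{lem:background}
For $x\in\Xb$ and $y,y'\in\Yb$ write $\eta=b_x(x,y')-b_x(x,y)$.
\begin{enumerate}[(i)]
\item For every $a\in\Xb$,
\[
  [b(a,y')-b(x,y')]-[b(a,y)-b(x,y)]\ge V_{a,y}(x)\cdot\eta.
\]
\item There is $\epsilon>0$ such that to each $y$ corresponds a point
$a\in\Xb$ with
\[
  F(x,y')-F(x,y)\ge V_{a,y}(x)\cdot\eta+\epsilon|\eta|^2
  \qquad\text{for all }x,y'.
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:main} assuming a key lemma}\label{sec:main}

The following estimate holds for every section, whatever its shape.

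\begin{lemma}[Volume and energy of a section]\label{lem:key}
Let $u$ be as in Theorem \ref{thm:main}, and let $\ell$ be $b$-affine with
$\ell(x_0)>u(x_0)$ for some $x_0\in\Xb$. Put $w=(\ell-u)_+$ and
$S=\{x\in\X\,;\,w(x)>0\}$. Then
\[
  w(x_0)\,|S|+\int_\X|Dw|^2\le C\int_\X w.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $x_0,x_1\in\Xb$, possibly equal, and $y_i\in Yu(x_i)$ with
$m:=|y_1-y_0|>0$. Let $\ell_0,\ell_1$ be the corresponding supports and put
$\phi=\frac12(\ell_1-\ell_0)$. The smoothness of $b$ and the bi-Lipschitz
bounds give
\begin{equation}\label{eq:phi}
  m/C\le|D\phi|\le Cm,\qquad|\Delta\phi|\le Cm,\qquad
  |\phi(x_0)|\le Cm|x_1-x_0|,
\end{equation}
the last because $\phi(x_0)\le0\le\phi(x_1)$.

\emph{Step 1. (The comparison function)} Fix $h>2|\phi(x_0)|$. By B2 there is
$y\in\Yb$ with
\[
  b_x(x_0,y)=\tfrac12[b_x(x_0,y_0)+b_x(x_0,y_1)].
\]
Let $\ell=b(\cdot,y)+\text{const}$ agree with $\frac12(\ell_0+\ell_1)+h$ at
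$x_0$. Apply Lemma \ref{lem:background}(i) at $x=x_0$ with $y'=y_0$ and with
$y'=y_1$, and add. The right hand sides cancel, leaving
$\ell\le\frac12(\ell_0+\ell_1)+h$ on $\Xb$. Since
$u\ge\max\{\ell_0,\ell_1\}=\frac12(\ell_0+\ell_1)+|\phi|$, we obtain
\[
  \ell-u\le h-|\phi|,\qquad\text{with equality at }x_0.
\]
So $w=(\ell-u)_+$ satisfies $w(x_0)\ge h/2$ and vanishes where $|\phi|\ge h$.
Lemma \ref{lem:key} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:L1}
  \int_\X|Dw|\le\Big(|S|\int_\X|Dw|^2\Big)^{1/2}\le\frac C{\sqrt h}\int_\X w.
\end{equation}

\emph{Step 2. (A Poincar\'e inequality)} The divergence theorem for
$w\phi\,D\phi$ reads
\[
  \int_\X w|D\phi|^2=\int_{\partial\X}w\phi\,D\phi\cdot\nu
  -\int_\X\phi\,(Dw\cdot D\phi+w\Delta\phi).
\]
Only points with $|\phi|<h$ contribute. Hence \eqref{eq:phi},
\eqref{eq:trace} and \eqref{eq:L1} give
\[
  m^2\int_\X w\le Cmh\int_\X(w+|Dw|)\le Cm\,(h+\sqrt h)\int_\X w.
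\]
As $\int_\X w>0$, this means $m\le C(h+\sqrt h)$. Let $h$ decrease to
$2|\phi(x_0)|$, which is at most $C$. We find
\[
  m^2\le C|\phi(x_0)|\le Cm|x_1-x_0|.
\]
Thus $Yu$ is single valued and Lipschitz. The Lipschitz function $u$ has
gradient $b_x(x,Yu(x))$ almost everywhere, so $u\in C^{1,1}(\Xb)$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}: volume and energy estimates}
\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $\ell=b(\cdot,y)+\text{const}$. Almost everywhere outside $S$ we have
$w=0$ and $Dw=0$. At almost every $x\in S$ we use Lemma \ref{lem:background}
with $y'=Yu(x)$, so that $\eta=Du(x)-D\ell(x)=-Dw(x)$.

\emph{Step 1. (Volume)} Take $a=x_0$ in part (i). Its left hand side is at
most $[u(x_0)-u(x)]-[\ell(x_0)-\ell(x)]=w(x)-w(x_0)$. Therefore
\begin{equation}\label{eq:volume}
  w(x_0)\le w+V_{x_0,y}\cdot Dw\qquad\text{almost everywhere in }S.
\end{equation}
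Integrating against $\mu$ and using \eqref{eq:parts} gives
$\lambda\,w(x_0)|S|\le C\int_\X w$.

\emph{Step 2. (Energy)} The function $u+w=\max\{u,\ell\}$ is $b$-convex and
lies above $u$, so it is admissible. With the point $a$ from part (ii),
\begin{align}
  0\le L[u+w]-L[u]&=\int_S[F(x,y)-F(x,Yu(x))+w]\,d\mu\notag\\
  &\le\int_S[w+V_{a,y}\cdot Dw-\epsilon|Dw|^2]\,d\mu.\label{eq:energy}
\end{align}
Now \eqref{eq:parts} gives $\epsilon\lambda\int_\X|Dw|^2\le C\int_\X w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The hypothesis on $c$ was used only in \eqref{eq:energy}. Under the new
hypothesis, \eqref{eq:subgradient} below shows that \eqref{eq:energy} holds
with $V_{a,y}$ replaced by a field $W$. This field is defined by \eqref{eq:V}
with $b_y(a,y)$ replaced by a vector $q$ satisfying $|q|\le C$.

Suppose $d=\operatorname{dist}(x_0,\partial\X)>0$. Then $b_y(\X,y)$ contains
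the ball of radius $d/C$ about $b_y(x_0,y)$, so
\[
  q=M\,b_y(a,y)-(M-1)\,b_y(x_0,y)
\]
for some $a\in\X$ and $1\le M\le C/d$. Hence $W=MV_{a,y}-(M-1)V_{x_0,y}$. By
\eqref{eq:volume} we have $-V_{x_0,y}\cdot Dw\le w$, and so
\[
  w+W\cdot Dw\le M\,(w+V_{a,y}\cdot Dw).
\]
Lemma \ref{lem:key} therefore holds with constant $C/d$, and Section
\ref{sec:main} shows that $Yu$ is Lipschitz on compact subsets of $\X$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:background}}\label{sec:appendix}

Part (i) is a form of \cite[Corollary 2.11]{KM}. Define $x_t\in\Xb$ by
\[
  b_y(x_t,y)=(1-t)\,b_y(x,y)+t\,b_y(a,y),\qquad 0\le t\le1,
\]
so that $\dot x_0=V_{a,y}(x)$. Fix $t$ and consider, for $z\in\Yb$,
\[
  g(z):=\frac{d^2}{dt^2}b(x_t,z)
  =b_{x^ix^j}(x_t,z)\dot x_t^i\dot x_t^j+b_x(x_t,z)\cdot\ddot x_t.
\]
By B2 and B3, $g$ is a convex function of $p=b_x(x_t,z)$. Its gradient
vanishes at $z=y$, because $b_y(x_t,y)$ is affine in $t$. Thus $g(y')\ge g(y)$,
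which says that $\beta(t)=b(x_t,y')-b(x_t,y)$ is convex. Part (i) is the
inequality $\beta(1)-\beta(0)\ge\beta'(0)$.

For part (ii), fix $x$ and define on the convex set $b_x(x,\Y)$ the functions
\[
  G(p)=F(x,Y(x,p)),\qquad H_a(p)=b(a,Y(x,p))-b(x,Y(x,p)).
\]
By (i), $H_a$ has a supporting plane at every point, so it is convex. Hence so
is $G=\sup_a[H_a-k(a)]$. Recall that a locally semiconvex function, such as
$c$ or $G$, has a second order Taylor expansion almost everywhere. Its
distributional Hessian is the pointwise Hessian plus a nonnegative singular
measure \cite[\S\S6.3--6.4]{EG}. So for almost every $p$, inequality
\eqref{eq:uniform} holds pointwise at $y=Y(x,p)$. With $a=Xc(y)$ the gradient
of $c-b(a,\cdot)$ vanishes at $y$, and therefore
\[
  D^2G\ge D^2(G-H_a)=(D_pY)^T[D^2c(y)-b_{yy}(a,y)]\,D_pY\ge2\epsilon I
  \quad\text{at }p,
\]
with $\epsilon>0$ depending only on $\epsilon_0$ and $b$. It follows that
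$G-\epsilon|p|^2$ is convex.

This convexity and the chain rule show that if $c$ is differentiable at
$y\in\Y$ and $q=Dc(y)$, then for all $x$ and $y'$
\begin{equation}\label{eq:subgradient}
\begin{gathered}
  F(x,y')-F(x,y)\ge W(x)\cdot\eta+\epsilon|\eta|^2,\\
  \text{where }\ b_{x^iy^j}(x,y)W^i(x)=q_j-b_{y^j}(x,y).
\end{gathered}
\end{equation}
Since $c$ is Lipschitz, such points are dense and \eqref{eq:subgradient}
extends to every $y\in\Yb$, with $q$ a limit of gradients of $c$. This step
uses only the hypothesis of Theorem \ref{thm:local}. When $c$ is $b^*$-convex
we have $Dc(y)=b_y(Xc(y),y)$ at points of differentiability. By compactness,
$q=b_y(a,y)$ for some $a\in\Xb$, and then $W=V_{a,y}$. \qed

\end{document}
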